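\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\sone}{\mathbb S^1}
\newcommand{\dbar}{\overline\partial}
\newcommand{\tw}{\widehat\omega}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The scattering series in the conductivity problem]{Singularities of the scattering series in the inverse conductivity problem: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Greenleaf, Lassas, Santacesaria, Siltanen and Uhlmann detect jumps of a planar conductivity by expanding complex geometrical optics solutions in a scattering series and Fourier transforming its terms along lines in the spectral plane. We give a short proof of their theorem on the differentiability and microlocal structure of this series, and of their filtered back-projection formula. Solvability comes from Stokes' theorem, all Fr\'echet derivatives from one geometric series, and all wave front relations from one tensor product. We also show that their bound for the wave front sets of the terms themselves needs a hypothesis, and we prove a version that holds for every bounded conductivity.
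\end{abstract}

\tableofcontents

\section{Introduction}

In electrical impedance tomography (EIT) one measures currents and voltages on the surface of a body in order to image its conductivity $\sigma$. Often the interfaces across which $\sigma$ jumps matter more than its values. Greenleaf, Lassas, Santacesaria, Siltanen and Uhlmann \cite{GLSSU} found that, in two dimensions, a suitable transform of the data displays these interfaces much as an X-ray sinogram would. The purpose of this paper is to prove their main theorem by short and elementary arguments.

Let $\Omega\subset\R^2=\C$ be a bounded, simply connected, smooth domain, and fix an open set $\Omega_0\subset\subset\Omega$. Suppose that $\sigma$ lies between two positive constants and equals $1$ outside $\Omega_0$. Calder\'on's problem \cite{Cal} is to find $\sigma$ from the Dirichlet-to-Neumann map of $\nabla\cdot\sigma\nabla u=0$. Astala and P\"aiv\"arinta \cite{AP} solved it by passing to the coefficient $\mu=(1-\sigma)/(1+\sigma)$, which ranges over the open ball
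$$X=\{\mu\in L^\infty(\Omega_0;\R):\ \|\mu\|_\infty<1\}.$$
For $k\in\C$, their complex geometrical optics (CGO) solution is the function $f\in W^{1,2}_{loc}(\C)$ with
\begin{equation}\label{cgo}
\dbar f=\mu\,\overline{\partial f},\qquad f=e^{ikz}\big(1+\omega_\mu(z,k)\big),\qquad \omega_\mu=O(1/|z|)\ \text{ as }z\to\infty.
\end{equation}
The measurements determine $\omega^\pm=\omega_{\pm\mu}$ on $\partial\Omega$ \cite{AP,AP2}. Since $X=-X$, we need only discuss $\omega=\omega^+$.

Iterating the integral equation for $\omega$ produces a formal scattering series $\omega\sim\sum_{n\ge1}\omega_n$, in which $\omega_n$ has degree $n$ in $\mu$; see \eqref{born}. Following \cite{GLSSU}, put
$$\tw_n(z,t,e^{i\vp})=\int_\R e^{-it\tau}\,\omega_n(z,\tau e^{i\vp})\,d\tau .$$
For $z_1,\dots,z_n\in\Omega_0$ we write
\begin{equation}\label{coords}
x=\sum_{j=1}^n(-1)^{j+1}z_j,\qquad s=t+2\re(e^{i\vp}x),\qquad w_j=z_j-z_{j+1}.
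\end{equation}
For $J\subset\{1,\dots,n-1\}$, let
$$L_n^J=\{s=0,\ w_j=0\text{ for }j\in J\}\subset\R\times\sone\times\Omega_0^n,$$
and let $\Lambda_n^J$ be its conormal bundle with the zero section removed. The following are Theorems 1.1 and 1.2 of \cite{GLSSU}.

\begin{theorem}\label{main}
{\rm(a)} For each $k\in\C$, the map $W_k:X\to L^2(\Omega)$, $\mu\mapsto\omega_\mu(\cdot,k)$, is real analytic. In particular it has Fr\'echet derivatives of all orders at every $\mu_0\in X$. Moreover,
$$\omega_n=\tfrac1{n!}\,D^nW_k|_{0}(\mu,\dots,\mu).$$

{\rm(b)} For $z\in\partial\Omega$ one has $\tw_n(z,\cdot)=T_n(\mu,\dots,\mu)$, where $T_n$ is an $n$-linear operator whose Schwartz kernel $K_n$ is given by \eqref{kernel}. Its wave front set is
$$WF(K_n)=\bigcup_{J\subset\{1,\dots,n-1\}}\Lambda_n^J,$$
and these $2^{n-1}$ Lagrangians intersect cleanly.

{\rm(c)} $K_1\in I^{1/2}(\Lambda_1^\emptyset)$ is a Fourier integral distribution, with canonical relation \eqref{canrel}, and $K_2\in I^{1,0}(\Lambda_2^\emptyset,\Lambda_2^{\{1\}})$ is a paired Lagrangian distribution.
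\end{theorem}

\begin{theorem}\label{fbp}
Let $T_1^a\mu=\frac1{2\pi i}\int_{\partial\Omega}\tw_1(z,\cdot)\,dz$, and give $\R\times\sone$ the measure $dt\,d\vp/2\pi$. Then
$$(-\Delta)^{-1/2}(T_1^a)^*T_1^a\mu=\mu\qquad\text{for all }\mu\in X.$$
\end{theorem}

Three observations carry the proof of Theorem \ref{main}.

\smallskip
(i) The difference of two solutions of \eqref{cgo} has nonnegative Jacobian, yet it winds negatively along large circles unless it vanishes there. This gives unique solvability directly in $L^2$.

(ii) The integral equation is affine in $\mu$. If it is left in that form, one geometric series gives all derivatives at all points.

(iii) In the coordinates $s,w_j$, each $K_n$ is a differential operator applied to the tensor product of $\delta(s)$ and $n-1$ Cauchy kernels. The $\Lambda_n^J$ become coordinate subspaces.
\smallskip

These proofs occupy Secs.\ \ref{sec cgo}--\ref{sec kernel}. Sec.\ \ref{sec higher}, on which they do not depend, concerns the wave front set of $\tw_n$ itself. The inclusion stated in \cite[Thm.\ 7.2]{GLSSU} turns out to fail for some $\mu\in X$ when $n=3$ (Prop.\ \ref{example}). We prove a replacement for all $\mu\in X$ (Thm.\ \ref{wf}), which gives the expected inclusion for conductivities with jumps across disjoint smooth curves.

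\subsection{Earlier work and conventions}

CGO solutions go back to Sylvester and Uhlmann \cite{SU}. The solvability of \eqref{cgo} is due to \cite{AP}, where it rests on the $L^p$ theory of the Beltrami equation and on quasiregular mappings. Our Lemma \ref{winding} replaces that theory by the classical integral formula for the degree of a map; cf.\ \cite{Res}. The integral equation we use is that of Huhtanen and Per\"am\"aki \cite{HP}.

The proof of differentiability in \cite{GLSSU} imports uniqueness from \cite{AP}. It then factors the integral operator into two pieces, each nonlinear in $\mu$, and differentiates by means of sums over permutations, Fa\`a di Bruno's formula and polarization. Observation (ii) removes these steps, although we keep the use of the Fredholm alternative. In \cite{GLSSU} the kernel $K_n$ is expanded into $2^{n-1}$ singular terms, which (iii) replaces by one. The manifolds $L_n^J$ are taken from that paper.

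Theorem \ref{fbp} is at heart the Fourier slice theorem \cite{Nat}. The link with the Radon transform was noted in \cite{GLSSU} and rederived by elementary means by Alsaker et al.\ \cite{Als}, and we claim no novelty for it. We know of no proof of Theorem \ref{main} other than the original one. We do not revisit the orders computed under a curvature condition in \cite[Thms.\ 6.1, 9.1]{GLSSU}.

Our statements differ from the printed ones in three normalizations. We include the Taylor factor $1/n!$, and we specify the measure that makes the constant in Theorem \ref{fbp} equal to $1$. Also, for odd $n$ the manifolds $L_n^J$ of \cite{GLSSU} are the images of ours under $t\mapsto-t$. The sign comes from a complex conjugation in the formula for $\omega_1$ that opens Sec.\ 5 there. Numbers of results in \cite{GLSSU} refer to the arXiv version.

\section{The Beltrami equation and CGO solutions}\label{sec cgo}

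Write $\langle\xi,z\rangle=\re(\bar\xi z)$ and $\F u(\xi)=\int e^{-i\langle\xi,z\rangle}u(z)\,d^2z$, so that $\dbar$ and $\partial$ have symbols $i\xi/2$ and $i\bar\xi/2$. Let $\rho$ denote complex conjugation, and set
$$e_k(z)=e^{2i\re(kz)},\qquad E(z)=\frac1{\pi z},\qquad Ph=E*h,\qquad S=\partial P.$$
Then $\dbar P=I$, and $S$ has symbol $\bar\xi/\xi$, so it is an isometry of $L^2(\C)$. Functions on $\Omega_0$ are extended by zero. Thus $P$ maps $L^2(\Omega_0)$ into $W^{1,2}_{loc}(\C)$, and by Rellich's theorem it is compact on $L^2(\Omega_0)$.

In terms of $\omega$, equation \eqref{cgo} reads $\dbar\omega=\mu e_{-k}\,\rho\big(ik+(\partial+ik)\omega\big)$. By Liouville's theorem, \eqref{cgo} is therefore equivalent to $\omega=Ph$, where $h\in L^2(\Omega_0)$ solves
\begin{equation}\label{ie}
(I-\mu A_k)h=\mu v_k,\qquad A_k=e_{-k}\,\rho\,(S+ikP),\quad v_k=e_{-k}\,\rho(ik).
\end{equation}
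We regard $L^2(\Omega_0)$ as a real Hilbert space, so that $A_k$ is linear.

\begin{lemma}\label{winding}
Let $f\in W^{1,2}_{loc}(\C)$ satisfy $|\dbar f|\le q|\partial f|$ a.e., with $q<1$. Suppose that $g=e^{-ikz}f$ is holomorphic for large $|z|$ and tends to $0$ at infinity. Then $f=0$.
\end{lemma}

\begin{proof}
The Jacobian $J_f=|\partial f|^2-|\dbar f|^2$ is at least $(1-q^2)|\partial f|^2$. For a large disc $D$ centered at $0$ and $\epsilon>0$,
\begin{equation}\label{stokes}
\int_D\frac{2\epsilon\,J_f}{(\epsilon+|f|^2)^2}\,d^2z=\int_{\partial D}\frac{\im(\bar f\,df)}{\epsilon+|f|^2}.
\end{equation}
For smooth $f$ this is Stokes' theorem for the pullback of the smooth form $r^2d\theta/(\epsilon+r^2)$. In general, mollify $f$. The Jacobians converge in $L^1(D)$, the weights converge boundedly a.e.\ along a subsequence, and near $\partial D$ the convergence is in $C^1$.

If $g$ does not vanish identically near infinity, then $g\sim cz^{-m}$ with $c\neq0$ and $m\ge1$. On a large circle $f=e^{ikz}g$ then has no zeros and has winding number $-m$. As $\epsilon\to0$ the right side of \eqref{stokes} tends to $-2\pi m$, while the left side is nonnegative, a contradiction. So $f=0$ near infinity. Now \eqref{stokes} gives $J_f=0$ a.e., hence $\nabla f=0$ and $f=0$.
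\end{proof}

\begin{proposition}\label{invertible}
For $\mu\in X$ and $k\in\C$, the operator $I-\mu A_k$ is invertible on $L^2(\Omega_0)$. Hence \eqref{cgo} has exactly one solution.
\end{proposition}

\begin{proof}
Since $\|\mu e_{-k}\rho S\|<1$ and $P$ is compact, $I-\mu A_k$ is a compact perturbation of an invertible operator. It is therefore enough to show that it is injective. If $h=\mu A_kh$, then $f=e^{ikz}Ph$ solves $\dbar f=\mu\overline{\partial f}$. Lemma \ref{winding} gives $Ph=0$, so $h=\dbar Ph=0$.
\end{proof}

\section{Fr\'echet derivatives and the scattering series}\label{sec frechet}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Fix $\mu_0\in X$ and put $R=(I-\mu_0A_k)^{-1}$. Let $h_0$ and $h_0+d$ solve \eqref{ie} for $\mu_0$ and $\mu_0+\nu$. Subtracting the two equations gives
$$d=R\nu(v_k+A_kh_0)+R\nu A_kd.$$
For small $\|\nu\|_\infty$ this is solved by a geometric series, and so
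\begin{equation}\label{taylor}
W_k(\mu_0+\nu)=W_k(\mu_0)+\sum_{n\ge1}P\,(R\nu A_k)^{n-1}R\nu\,(v_k+A_kh_0).
\end{equation}
This is a norm convergent power series in $\nu$. Hence $W_k$ is real analytic, and the $n$-th term is $\frac1{n!}D^nW_k|_{\mu_0}(\nu,\dots,\nu)$. At $\mu_0=0$ we have $R=I$ and $h_0=0$. With $\nu=\mu$, the $n$-th term is then the $n$-th term of the Neumann series for \eqref{ie}, namely
\begin{equation}\label{born}
\omega_n=P\,\mu_1A_k\,\mu_2A_k\cdots A_k\,\mu_nv_k,\qquad \mu_1=\dots=\mu_n=\mu.\qedhere
\end{equation}
\end{proof}

We define $T_n(\mu_1,\dots,\mu_n)$ by allowing different real $\mu_j\in L^\infty(\Omega_0)$ in \eqref{born}, evaluating at $z\in\partial\Omega$, and taking the Fourier transform in $\tau$. This is legitimate: $E(z-\cdot)\in L^2(\Omega_0)$ and $\|A_k\|\le C(1+|k|)$, so \eqref{born} at $z$ is bounded by $C_n(1+|k|)^n\prod\|\mu_j\|_\infty$. By dominated convergence, $T_n$ is continuous, with values in distributions, under bounded a.e.\ convergence of the $\mu_j$. It is therefore determined by its action on $C_0^\infty(\Omega_0)$, that is, by its Schwartz kernel.

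\section{Fourier transform and the scattering kernels}\label{sec kernel}

\subsection{One formula for all the kernels}

The operator $S+ikP$ is convolution with $(\partial+ik)E$. In \eqref{born}, move every $\rho$ to the right. This conjugates every second exponential and every second convolution kernel. To record the result, let $k=\tau e^{i\vp}$ with $\tau\in\R$, and put
$$c_j=\rho^j(ie^{i\vp}),\qquad E_j=(\rho^jE)(w_j),\qquad
\partial_j=\begin{cases}\partial/\partial\bar w_j,& j\text{ odd},\\ \partial/\partial w_j,& j\text{ even}.\end{cases}$$
Then \eqref{born}, evaluated at $z$, is the pairing of $\mu_1(z_1)\cdots\mu_n(z_n)$ with
\begin{equation}\label{product}
E(z-z_1)\,e^{-2i\re(kx)}\,c_n\tau\prod_{j=1}^{n-1}(\partial_j+c_j\tau)E_j .
\end{equation}
The functions $(s,\vp,w_1,\dots,w_{n-1},z_n)$ of \eqref{coords} are coordinates on $\R\times\sone\times\Omega_0^n$, and we use them from now on. Multiply \eqref{product} by $e^{-it\tau}$ and integrate in $\tau$. The exponential becomes $e^{-i\tau s}$, which integrates to $2\pi\delta(s)$, and each factor $\tau$ becomes $i\partial_s$. Thus
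\begin{equation}\label{kernel}
K_n=2\pi E(z-z_1)\,(ic_n\partial_s)\prod_{j=1}^{n-1}(\partial_j+ic_j\partial_s)\,
\big[\delta(s)\otimes E_1\otimes\dots\otimes E_{n-1}\big].
\end{equation}
The factor $E(z-z_1)$ is smooth and nonzero, because $z\notin\overline{\Omega_0}$.

\subsection{Microlocal analysis of the kernels}

We recall the rule for tensor products \cite[Thm.\ 8.2.9]{Hor}. If $(y,y';\eta,\eta')\in WF(u\otimes u')$, then $y\in\supp u$, and either $\eta=0$ or $(y,\eta)\in WF(u)$. The same holds for $u'$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $\xi_j$ be dual to $w_j$. In the cotangent coordinates, $\Lambda_n^J$ is defined by the vanishing of $s$, of the variables dual to $\vp$ and $z_n$, and of
$$w_j\quad(j\in J),\qquad \xi_j\quad(j\notin J).$$
These are coordinate subspaces, so they intersect cleanly.

The bracket in \eqref{kernel} is supported in $s=0$ and is independent of $\vp$ and $z_n$, and $E_j$ is singular only at $w_j=0$. By the tensor product rule, each point of its wave front set satisfies, for every $j$, either $w_j=0$ or $\xi_j=0$. Hence it lies in some $\Lambda_n^J$. Differential operators do not enlarge wave front sets, so $WF(K_n)\subset\bigcup_J\Lambda_n^J$.

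For the reverse inclusion, fix $J$ and work where $w_j\neq0$ for $j\notin J$. The Fourier transform of $K_n/E(z-z_1)$ in $s$ and $(w_j)_{j\in J}$, at the frequency $(-\tau,(\xi_j))$, is
$$2\pi c_n\tau\prod_{j\in J}p_j\ \prod_{j\notin J}(\partial_j+c_j\tau)E_j,$$
where $p_j=(\xi_j-2\bar k)/\bar\xi_j$ for odd $j$ and $p_j=(\bar\xi_j+2k)/\xi_j$ for even $j$. This is an elliptic symbol wherever $\tau$ and all the $\xi_j$ and $p_j$, $j\in J$, are nonzero. So the closed set $WF(K_n)$ contains a dense subset of $\Lambda_n^J$, and hence all of it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We have $K_1=\int e^{-i\tau s}E(z-z_1)c_1\tau\,d\tau$. This is an oscillatory integral on a $4$-manifold with one phase variable and an amplitude of order $1$, so its order is $1+\frac12-\frac44=\frac12$. Computing $\tau\,ds$, with $x=z_1$, gives the canonical relation
\begin{multline}\label{canrel}
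\mathcal C=\big\{\big(-2\re(e^{i\vp}x),\ e^{i\vp},\ \tau,\ -2\tau\im(e^{i\vp}x);\ x,\ -2\tau e^{-i\vp}\big):\\
\tau\neq0,\ e^{i\vp}\in\sone,\ x\in\Omega_0\big\}.
\end{multline}

For $K_2$ we use the local model for the paired Lagrangian class of two nested submanifolds \cite{GU,GLU}. On an $N$-manifold with coordinates that include $s\in\R$ and $w\in\R^2$, consider
\begin{equation}\label{model}
\int e^{i(-s\tau+\langle w,\xi\rangle)}a\,d\tau\,d^2\xi,\qquad
|\partial_\tau^\alpha\partial_\xi^\beta a|\lesssim(1+|\tau|+|\xi|)^{M-\alpha}(1+|\xi|)^{M'-|\beta|},
\end{equation}
with the same local bounds for all spatial derivatives of $a$. These integrals belong to $I^{p,l}(N^*\{s=0\},N^*\{s=0,w=0\})$, where $p=M+M'+\frac32-\frac N4$ and $l=-M'-1$.

Choose a real $\psi\in C_0^\infty(\C)$ equal to $1$ near the closure of $\Omega_0-\Omega_0$. Replacing $E_1$ by $\psi E_1$ does not change $K_2$. The function $b=\F(\psi\bar E)$ is smooth. Since $\partial(\psi\bar E)-\delta\in C_0^\infty$, the function $\frac i2\bar\xi b-1$ is Schwartz. So $b$ is a symbol of order $-1$. By \eqref{kernel}, $K_2$ has the form \eqref{model} with
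$$a=(2\pi)^{-2}E(z-z_1)\,c_2\tau\big(\tfrac i2\xi+c_1\tau\big)\,b(\xi).$$
A quadratic polynomial in $(\tau,\xi)$ times $b(\xi)$ satisfies the bounds with $M=2$ and $M'=-1$. As $N=6$, we get $(p,l)=(1,0)$.
\end{proof}

\noindent{\bf Remark.} The point $z$ enters only through $E(z-z_1)$. It may therefore be treated as a further variable, in $\partial\Omega$ or in $\C\setminus\overline{\Omega_0}$, with the same proofs. Each Lagrangian is multiplied by the zero section in $z$, and each added dimension lowers the order by $\frac14$. For $z\in\C\setminus\overline{\Omega_0}$ this gives the order $0$ found for $K_1$ in \cite{GLSSU}.

\subsection{Averages of $\tw_1$ and filtered back-projection}

\begin{proof}[Proof of Theorem \ref{fbp}]
We have $\omega_1=-i\bar k\,P(e_{-k}\mu)$ and $\frac1{2\pi i}\int_{\partial\Omega}E(z-z_1)\,dz=\frac1\pi$. Hence
$$T_1^a\mu(t,e^{i\vp})=-\frac{ie^{-i\vp}}\pi\int_\R e^{-it\tau}\,\tau\,\F\mu(2\tau e^{-i\vp})\,d\tau .$$
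This formula does not involve $\Omega$. It defines $T_1^a$ on functions on the whole plane, and the adjoint is understood accordingly. It maps $L^2(\C)$ into $L^2(\sone;H^{-1}(\R))$, and Schwartz functions $\nu$ into $L^2(\sone;H^{1}(\R))$. Apply Plancherel's theorem in $t$ and substitute $\xi=2\tau e^{-i\vp}$, which covers the plane twice:
\begin{align*}
(T_1^a\mu,T_1^a\nu)&=\frac1{\pi^2}\int_0^{2\pi}\!\!\int_\R\tau^2\,\big(\F\mu\,\overline{\F\nu}\big)(2\tau e^{-i\vp})\,d\tau\,d\vp\\
&=\frac1{4\pi^2}\int_\C|\xi|\,\F\mu\,\overline{\F\nu}\,d^2\xi .
\end{align*}
So $(T_1^a)^*T_1^a\mu$ has Fourier transform $|\xi|\,\F\mu$, and we divide by $|\xi|$.
\end{proof}

\section{Higher order terms}\label{sec higher}

We now pass from the kernels to the distributions $\tw_n(z,\cdot)$, with $z\in\partial\Omega$ fixed. When three consecutive points $z_j$ coincide, three covectors of $\mu$ are added, and their sum need not belong to $WF(\mu)$. This case is missed in the proof of \cite[Thm.\ 7.2]{GLSSU}. The phenomenon is familiar from nonlinear wave equations. So is the remedy, which is to measure regularity along vector fields; see \cite{Beals}.

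\subsection{Wave front set analysis}

\begin{definition}
For $\mu\in X$, define $\Gamma(\mu)\subset T^*\C\setminus0$ as follows. A point $(y,\xi)$ lies outside $\Gamma(\mu)$ if, on some neighborhood of $y$, there is a smooth real vector field $V$ with $\langle\xi,V(y)\rangle\ne0$ and $V^N\mu\in L^p$ for all $N$ and all $p<\infty$.

For $\Gamma\subset T^*\C\setminus0$ and $m\ge1$, put
$$\Sigma_m(\Gamma)=\big\{(y_1-y_2+\dots+(-1)^{m+1}y_m,\ \xi):\ (y_i,\xi)\in\Gamma\text{ for all }i\big\},$$
and put $\Sigma_0(\Gamma)=T_0^*\C\setminus0$. Let $Sc^{(m)}(\Gamma)=\mathcal C\circ\Sigma_m(\Gamma)$, where $x$ in \eqref{canrel} now ranges over $\C$.
\end{definition}

For $\Gamma=WF(\mu)$ and $m\geq1$ these are the scattering sets of \cite{GLSSU}, up to the sign of $t$ noted above. Also $Sc^{(0)}=N^*\{t=0\}$, as in \cite[Sec.\ 6.1]{GLSSU}.

One always has $WF(\mu)\subset\Gamma(\mu)$, by microlocal ellipticity of $V$. Equality holds if $\mu$ is locally conormal of order at most $-1$ to a smooth curve, and in particular if $\mu$ is piecewise smooth with jumps across disjoint smooth curves. Indeed, for $V$ tangent to the curve, $V^N\mu$ is conormal of the same order, so it is at worst logarithmically singular. Thus $\Gamma(\mu)$ contains only conormal directions over the singular support. Both of these directions lie in $WF(\mu)$, since $\mu$ is real.

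\begin{theorem}\label{wf}
For $\mu\in X$ and $n\ge1$,
\begin{equation}\label{inclusion}
WF(\tw_n)\subset\bigcup\big\{Sc^{(m)}(\Gamma):\ 0\le m\le n,\ m\equiv n\bmod2\big\}
\end{equation}
holds with $\Gamma=\Gamma(\mu)$. For $n\le2$ it also holds with $\Gamma=WF(\mu)$.
\end{theorem}

\begin{proof}
By \eqref{product}, $\omega_n(z,k)$ is a finite sum of terms $k^\alpha\bar k^\beta F(2\bar k)$, where
\begin{equation}\label{form}
F(\xi)=\int_{\C^n}e^{-i\langle\xi,x\rangle}\,a\prod_{j=1}^{n-1}Q_j(z_j,z_{j+1})\prod_{j=1}^nf_j(z_j).
\end{equation}
Here $a\in C_0^\infty(\C^n)$, $f_j=\mu$, and the $Q_j$ are kernels of pseudodifferential operators of order at most $0$. Such operators are locally bounded on $L^p$ for $1<p<\infty$, their kernels are smooth off the diagonal, and their commutators with vector fields again have order at most $0$ \cite[Ch.\ VI]{Stein}. For $a$ supported in a fixed compact set, any expression \eqref{form} obeys
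\begin{equation}\label{holder}
|F(\xi)|\le C\|a\|_{C^{2n+1}}\prod_j\|f_j\|_{L^n},
\end{equation}
uniformly in $\xi$. When $a$ is a product of functions of the single variables $z_j$, this follows from H\"older's inequality, with intermediate exponents $n,\frac n2,\dots,\frac n{n-1}$. A general $a$ is reduced to this case by expanding it in a Fourier series.

Replacing the exponential by a test function of $x$, we see that $F=\F B$ for a distribution $B$ supported in $x(\supp a)$. The Fourier transform of $F(2\tau e^{-i\vp})$ in $\tau$ is the Radon transform $2\pi\int\delta(s)B(x)\,d^2x$. Its wave front set lies in $\mathcal C\circ WF(B)$ \cite[Thm.\ 8.2.13]{Hor}, and the powers of $k$ and $\bar k$ become differential operators. It thus suffices to show that $WF(B)\subset\bigcup\Sigma_m(\Gamma)$, with $m$ as in \eqref{inclusion}.

Fix $(x^0,\xi^0)$ outside this union. By a partition of unity, we may assume that $a$ is supported as close as we please to a point $z^0\in\C^n$. If $x(z^0)\ne x^0$, then $B$ vanishes near $x^0$. Otherwise, cut $z_1^0,\dots,z_n^0$ into maximal runs of equal consecutive entries. Runs of even length cancel in the alternating sum. If the runs of odd length sit at $y_1,\dots,y_m$, then
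$$m\equiv n\bmod2,\qquad x^0=y_1-y_2+\cdots\pm y_m .$$
Since $(x^0,\xi^0)\notin\Sigma_m(\Gamma)$, there is an odd run $\mathcal I\subset\{1,\dots,n\}$, sitting at a point $y$ with $(y,\xi^0)\notin\Gamma$.

Let $\Gamma=\Gamma(\mu)$, and take $V$ as in the definition. Move the whole run along $V$, by means of $\mathcal V=\sum_{j\in\mathcal I}V_{z_j}$. Because the run is odd, $\mathcal V\langle\xi,x\rangle=\pm\langle\xi,V(y)\rangle$ at $z^0$. So $|\mathcal V\langle\xi,x\rangle|\ge c|\xi|$ on $\supp a$, for $\xi$ in a conic neighborhood of $\xi^0$.

Integrate by parts along $\mathcal V$ repeatedly. Each step gains a factor $|\xi|^{-1}$ and preserves the form \eqref{form}, for the following reasons.
\begin{itemize}
\item A factor $f_j$ with $j\in\mathcal I$ becomes $Vf_j$, which is in $L^n$ near $y$.
\item If $j,j+1\in\mathcal I$, then $\mathcal VQ_j$ is the kernel of $[V,Q_j]-Q_j\operatorname{div}V$.
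\item If only one of $j,j+1$ is in $\mathcal I$, then $Q_j$ is smooth on $\supp a$, by maximality of the run.
\end{itemize}
To justify the computation, first localize the $f_j$ and mollify them, using for $j\in\mathcal I$ coordinates in which $V$ is constant. Then pass to the limit by \eqref{holder}. We conclude that $F$ decays rapidly in a conic neighborhood of $\xi^0$, so $(x^0,\xi^0)\notin WF(B)$.

Finally, let $n\le2$ and $\Gamma=WF(\mu)$. Since there is an odd run, all runs have length one. So $F(\xi)$ is the Fourier transform of a smooth cutoff of $\mu$ at $\xi$, or of $\mu\otimes\mu$ at $(\xi,-\xi)$. It decays rapidly near $\xi^0$ by the tensor product rule.
\end{proof}

\noindent{\bf Remark.} Definition 7.1 of \cite{GLSSU} shrinks $Sc^{(0)}$ to a set that is empty for smooth $\mu$. This is not possible. For $0\neq\mu\in C_0^\infty(\Omega_0)$, \eqref{product} gives
$$\frac1{2\pi i}\int_{\partial\Omega}\omega_2\,dz=\frac{ik}{4\pi^3}\int\frac{\xi\,|\F\mu(\xi)|^2}{\bar\xi+2k}\,d^2\xi=-\frac{i\|\nabla\mu\|_{L^2}^2}{4\pi k}+O(|k|^{-2}),$$
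so the average of $\tw_2$ jumps at $t=0$.

\subsection{An example}

\begin{proposition}\label{example}
For each $z\in\partial\Omega$ there is $\mu\in X$ for which \eqref{inclusion} fails with $n=3$ and $\Gamma=WF(\mu)$.
\end{proposition}

\begin{proof}
Choose a bump function $\chi\in C_0^\infty(\Omega_0)$, $\chi\ge0$, with support so small that $P(\chi^3)(z)\ne0$. Consider coefficients
$$\mu(\zeta)=\chi(\zeta)\big(u_1(\re\zeta)+u_2(\im\zeta)\big),\qquad u_1,u_2\in L^\infty(\R;\R).$$
All covectors in $WF(\mu)$ are real or purely imaginary. Let $\kappa=2+i$ and $e^{-i\vp_0}=\kappa/|\kappa|$. Then $Sc^{(1)}$ and $Sc^{(3)}$ have no points over $\vp_0$. If \eqref{inclusion} held, $\tw_3$ would be smooth for $\vp$ near $\vp_0$. It also vanishes for large $|t|$. So $\omega_3(z,k)$ would be bounded on the ray $2\bar k=\lambda\kappa$, $\lambda\ge1$.

Suppose this were so for all small $(u_1,u_2)$, and hence by homogeneity for all $(u_1,u_2)$. The maps $(u_1,u_2)\mapsto\omega_3(z,k)$ are continuous cubic forms on a Banach space. By Baire's theorem they would be bounded on some ball, uniformly in $\lambda$. Taking third differences, they would be uniformly bounded on every ball about $0$. We refute this with
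$$u_1(r)=u_2(r)=2\cos\lambda r,\qquad\text{that is,}\qquad \mu=\chi\sum_{\eta\in\{\pm1,\pm i\}}e^{i\lambda\langle\eta,\cdot\rangle}.$$

By \eqref{product}, $\omega_3=-i\bar k\,P\,\mu e_{-k}\,G_1\,\mu e_k\,G_2\,\mu e_{-k}$. Here $G_1$ and $G_2$ have symbols $(\xi-\lambda\kappa)/\bar\xi$ and $(\bar\xi+\lambda\bar\kappa)/\xi$. Inserting the cutoff $\psi$ in their kernels, as in Sec.\ \ref{sec kernel}, smooths the symbols at $\xi=0$ and changes nothing on $\Omega_0$. Conjugated by $e^{i\lambda\langle\eta,\cdot\rangle}$, each $G_j$ is $O(\lambda)$ on every Sobolev space $H^r$. If $\eta\neq0$, the conjugated symbol is $O(1+|\xi|^2)$ uniformly in $\lambda$. By dominated convergence, the conjugated operator then converges strongly, from $H^{r+2}$ to $H^r$, to the constant $(\eta-\kappa)/\bar\eta$ or $(\bar\eta+\bar\kappa)/\eta$, respectively.

Expand the three factors $\mu$, with frequencies $\lambda\eta_1,\lambda\eta_2,\lambda\eta_3$. If $\eta_1+\eta_2+\eta_3\ne\kappa$, the outermost integral oscillates and the term is $O(\lambda^{-\infty})$. The remaining triples are $(1,1,i)$, $(1,i,1)$ and $(i,1,1)$. For these, $G_2$ acts at frequency $\lambda(\eta_3-\kappa)$ and $G_1$ at $\lambda(\kappa-\eta_1)$. The product of the two limiting constants is
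$$\frac{\eta_1\bar\eta_3}{(\bar\kappa-\bar\eta_1)(\kappa-\eta_3)}=\frac{1-i}4,\quad\frac12,\quad\frac{1+i}4,$$
respectively. These add up to $1$. Hence $\omega_3(z,k)=-i\bar k\,\big(P(\chi^3)(z)+o(1)\big)$, which is unbounded as $\lambda\to\infty$.
\end{proof}

\section{Conclusion}

The structure of the scattering series follows from three formulas: the degree identity \eqref{stokes}, the geometric series \eqref{taylor}, and the tensor product \eqref{kernel}. None of them uses any regularity of the conductivity. Regularity matters only when one asks where the individual terms are singular, and Theorem \ref{wf} locates those singularities in terms of $\Gamma(\mu)$. All of these results are term by term. They do not describe the wave front set of the full transformed CGO solution.

\begin{thebibliography}{99}

\bibitem{Als} M. Alsaker, S. Rautio, F. Moura, J. P. Agnelli, R. Murthy, M. Lassas, J. L. Mueller and S. Siltanen, \emph{CT scans without X-rays: parallel-beam imaging from nonlinear current flows}, arXiv:2408.12992.

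\bibitem{AP} K. Astala and L. P\"aiv\"arinta, \emph{Calder\'on's inverse conductivity problem in the plane}, Ann. of Math. {\bf163} (2006), 265--299.

\bibitem{AP2} K. Astala and L. P\"aiv\"arinta, \emph{A boundary integral equation for Calder\'on's inverse conductivity problem}, Collect. Math., Vol. Extra (2006), 127--139.

\bibitem{Beals} M. Beals, \emph{Propagation and Interaction of Singularities in Nonlinear Hyperbolic Problems}, Birkh\"auser, 1989.

\bibitem{Cal} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Rio de Janeiro, 1980, 65--73.

\bibitem{GLSSU} A. Greenleaf, M. Lassas, M. Santacesaria, S. Siltanen and G. Uhlmann, \emph{Propagation and recovery of singularities in the inverse conductivity problem}, Anal. PDE {\bf11} (2018), 1901--1943; arXiv:1610.01721.

\bibitem{GLU} A. Greenleaf, M. Lassas and G. Uhlmann, \emph{The Calder\'on problem for conormal potentials, I: Global uniqueness and reconstruction}, Comm. Pure Appl. Math. {\bf56} (2003), 328--352.

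\bibitem{GU} A. Greenleaf and G. Uhlmann, \emph{Estimates for singular Radon transforms and pseudodifferential operators with singular symbols}, J. Funct. Anal. {\bf89} (1990), 202--232.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{HP} M. Huhtanen and A. Per\"am\"aki, \emph{Numerical solution of the $\R$-linear Beltrami equation}, Math. Comp. {\bf81} (2012), 387--397.

\bibitem{Nat} F. Natterer, \emph{The Mathematics of Computerized Tomography}, Wiley, 1986.

\bibitem{Res} Yu. G. Reshetnyak, \emph{Space Mappings with Bounded Distortion}, Amer. Math. Soc., 1989.

\bibitem{Stein} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, 1993.

\bibitem{SU} J. Sylvester and G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. {\bf125} (1987), 153--169.

\end{thebibliography}

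\end{document}
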